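\documentclass[12pt,a4paper]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\Bbar}{{\bar B}}
\newcommand{\case}[1]{\par\smallskip\noindent\textit{Case} #1.\quad\ignorespaces}

\begin{document}

\title{The weak Lefschetz property for Gorenstein rings\\
and a derivation on the generic line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification.
Primary 13E10, 13H10; Secondary 13D02, 13N15.}}

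\begin{abstract}
Let $A=k[x,y,z]/I$ be an Artinian Gorenstein graded ring over a field of
characteristic zero. Amasaki showed that $A$ has the weak Lefschetz property
when $0:_A\ell$ needs at most two generators for a general linear form $\ell$.
We give a short proof of this theorem. For the generic form $\ell=z+ax+by$, the
derivation $y\,\partial/\partial a-x\,\partial/\partial b$ acts on the syzygies
of $I$ modulo $\ell$. If the property failed, this action would force the lowest
syzygy to be defined over $k[x,y,z]$, and its coordinates would annihilate an
element of $0:_A\ell$ in a way that Gorenstein duality forbids.
\end{abstract}

\section*{Introduction}

An Artinian graded ring $A$ has the weak Lefschetz property (WLP) if
multiplication $A_i\to A_{i+1}$ by some linear form has maximal rank for all
$i$. In characteristic zero, every Artinian Gorenstein graded quotient $A$ of
$k[x,y,z]$ is conjectured to have the WLP. See \cite{BMMNZ}, and \cite{J} for a
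recent account of this open problem. Harima, Migliore, Nagel and Watanabe
\cite[Theorem 2.3]{HMNW} settled the case of complete intersections by means of
the Grauert--M\"ulich theorem. Amasaki \cite[Section 5]{A} proved the WLP under
the weaker assumption that $0:_A\ell$ is generated by at most two elements for a
general linear form $\ell$.

Amasaki's proof studies a noncommutative algebra of matrices acting on a free
presentation of $A$ over $k[\ell]$. It relies on basic sequences, pseudo
Weierstrass bases and the Buchsbaum--Eisenbud structure theorem, and it divides
into cases according to the common factors of the generators of $I$. Here we
prove the same theorem (Theorem \ref{main}) without these tools. We do not assume
the complete intersection case or the Grauert--M\"ulich theorem either. Beyond
linear algebra and unique factorization, we need only graded duality and the
freeness of the syzygies of an ideal in two variables.

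The argument runs as follows. Take $\ell=z+ax+by$ with indeterminates $a,b$. The
derivation $D=y\partial_a-x\partial_b$ kills both $\ell$ and $k[x,y,z]$, so it
acts on the syzygy module $Z$ of $I$ modulo $\ell$. By hypothesis $Z$ is free of
rank at most two. If the WLP fails, then $\ell v=0$ for some $v\neq0$ whose
degree $d$ is less than half the socle degree $e$. We show that the lowest syzygy
is then an eigenvector of $D$, and hence comes from a syzygy $(h_1,h_2,h_3)$ over
$k[x,y,z]$. A computation in the Koszul complex gives $h_iv=0$. But $h_1,h_2,h_3$
and $\ell$ generate all forms of degree $e-d$, so $v=0$.

Varying the linear form is an old idea, and it also underlies \cite{A} and the
Socle Lemma of Huneke and Ulrich \cite{HU}. Our Lemma \ref{descent} is an
algebraic form of the descent step in the usual proof of the Grauert--M\"ulich
theorem \cite[Chapter II, Section 2]{OSS}. Similar lifting criteria, obtained by
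differentiating with respect to the hyperplane, appear in the work of Green
\cite{G} and Fl{\o}ystad \cite[Section 3]{F}. The computation that yields $v^2=0$
in the proof of Theorem \ref{main} is the ``ker-coker principle'' of Bricalli,
Favale and Pirola \cite[Section 2]{BFP}. What we add is Proposition \ref{kill}
and the way it is combined with these ideas. Everything we use from them is
proved below.

Section \ref{sec:D} introduces $D$ and determines its eigenvectors. Section
\ref{sec:Z} concerns the syzygies and applies to any Artinian graded quotient of
$k[x,y,z]$. The theorem is proved in Section \ref{sec:main}, and Section
\ref{sec:ci} records two special cases.

\section{A derivation attached to the generic linear form}
\label{sec:D}

Let $k$ be a field of characteristic zero, $R:=k[x,y,z]$ and $\mf:=(x,y,z)$.
With new indeterminates $a,b$ of degree zero, put
\[
K:=k(a,b),\quad T:=K[x,y,z],\quad \ell:=z+ax+by,\quad S:=T/\ell T=K[x,y],
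\]
and $\nf:=(x,y)S$. A bar denotes reduction modulo $\ell$. The elements $x$, $y$
and $\bar z=-ax-by$ are algebraically independent over $k$, so \emph{the map
$R\to S$ is injective}.

The partial derivatives $\partial_a,\partial_b$ act on the coefficients of the
elements of $T$. They are $R$-linear, with $\partial_a\ell=x$ and
$\partial_b\ell=y$. Thus
\[
D:=y\partial_a-x\partial_b
\]
is a derivation of $T$ of degree one that kills $R$ and $\ell$. It induces a
derivation of $S$, again denoted by $D$.

\begin{lem}\label{descent}
Let $s_1,\dots,s_n\in S$ be forms without a common factor, and suppose that
there is a $\mu\in S$ with $Ds_i=\mu s_i$ for all $i$. Then there are $c\in K^*$
and forms $h_i\in R$ such that $s_i=c\bar h_i$ for all $i$. In particular, every
form $s\in S$ with $Ds=0$ is the image of a form in $R$.
\end{lem}

\begin{proof}
The fraction field of $S$ is the rational function field $k(x,y,\bar z)(a)$, and
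$D$ acts on it as $y\,d/da$. In characteristic zero, its kernel is therefore
$k(x,y,\bar z)$.

Say $s_1\neq0$. Since $D(s_i/s_1)=0$, there are $h_i\in R$ with $h_1\neq0$ and
$s_i\bar h_1=s_1\bar h_i$ for all $i$. Passing to homogeneous components and
cancelling, we may assume that the $h_i$ are forms without a common factor. Their
common zeros in the projective plane are then finitely many points with
coordinates algebraic over $k$, and $\ell$ vanishes at no such point. Hence the
$\bar h_i$ have no common factor in $S$. The vectors $(s_i)$ and $(\bar h_i)$ are
proportional and both have coprime entries, so they differ by a unit of $S$.

For the last statement, apply this to $(s_1,s_2)=(1,s)$. Then $h_1$ is a
constant, so $c\in k^*$.
\end{proof}

\section{Syzygies on the generic line}
\label{sec:Z}

Let $I\subset R$ be a homogeneous $\mf$-primary ideal, and put
\[
A:=R/I,\qquad B:=T/IT,\qquad \Bbar:=B/\ell B=S/IS,\qquad N:=0:_B\ell .
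\]
The derivations $\partial_a,\partial_b$ and $D$ act on $B$, and $D$ acts on
$\Bbar$.

Choose forms $g_1,\dots,g_r\in I$ whose images generate $IS$ minimally. We give
the $i$-th basis vector of $R^r$ the degree of $g_i$, and write $\delta$ for the
Koszul differential of $g_1,\dots,g_r$ on $\bigwedge R^r$, $\bigwedge T^r$ and
$\bigwedge S^r$. The syzygy module
\[
Z:=\{\,\alpha\in S^r \mid \delta\alpha=\textstyle\sum_i\alpha_i\bar g_i=0\,\}
\]
is graded free of rank $r-1$ by Hilbert's syzygy theorem, and $Z\subset\nf S^r$.
Let $D$ act on $\bigwedge S^r$ coordinatewise. It commutes with $\delta$ because
$D\bar g_i=0$, and so $DZ\subset Z$. Since $Dx=Dy=0$ and $DK\subset\nf$, it
induces $K$-linear endomorphisms of $Z/\nf Z$ and of
$\Soc(\Bbar)=0:_\Bbar\nf$.

Apart from the mention of $D$, the next lemma is standard.

\begin{lem}\label{two}
\textup{(1)} There is a graded isomorphism $\Soc(\Bbar)(-2)\cong Z/\nf Z$ that
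commutes with $D$.

\textup{(2)} If $\sigma$ belongs to a homogeneous basis of $Z$ and has degree
$m+2$, then the ideal generated by its coordinates contains $S_j$ for all $j>m$.
In particular, these coordinates have no common factor.
\end{lem}

\begin{proof}
(1) Let $u\in S$ represent a socle element. Write $xu=\delta\alpha$ and
$yu=\delta\beta$, and send $u$ to the class of $y\alpha-x\beta\in Z$. This class
does not depend on the choices of $u$, $\alpha$ and $\beta$. The map commutes
with $D$, since $xDu=\delta D\alpha$ and $yDu=\delta D\beta$.

If the class is zero, we can change $\alpha$ and $\beta$ by syzygies so that
$y\alpha=x\beta$. Then $\alpha=x\gamma$ for some $\gamma\in S^r$, and
$u=\delta\gamma\in IS$. Conversely, every syzygy can be written as
$y\alpha-x\beta$. Then $y\,\delta\alpha=x\,\delta\beta$, so $\delta\alpha=xu$ and
$\delta\beta=yu$ for some $u\in S$.

(2) The cokernel of $\Hom_S(S^r,S)(-2)\to\Hom_S(Z,S)(-2)$ is
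$\Ext^2_S(\Bbar,S)(-2)$. By graded local duality \cite[Section 3.6]{BH} this
module is isomorphic to $\Hom_K(\Bbar,K)$, which is zero in positive degrees.
Evaluation at $\sigma$ maps it onto
$\bigl(S/(\sigma_1,\dots,\sigma_r)\bigr)(m)$.
\end{proof}

The following proposition is the main step. It will be needed only for $t=0$,
$\omega=1$ and for $t=1$.

\begin{prop}\label{kill}
Let $d$ be an integer and $\omega\in\bigwedge^tR^r$ a homogeneous element with
$\delta\omega=0$. Suppose that $\alpha\wedge\bar\omega=0$ for all homogeneous
$\alpha\in Z$ of degree at most $d+2$. Then every coordinate of $\omega$
annihilates $N_d$.
\end{prop}

\begin{proof}
Let $v\in T_d$ satisfy $\ell v\in IT$, and write $\ell v=\sum_jc_jf_j$ with
$c_j\in K$ and $f_j\in I_{d+1}$. Choose $\alpha_j\in S^r$ of degree $d+1$ with
$\delta\alpha_j=\bar f_j$. As $D\bar f_j=0$, the vector $D\alpha_j$ is a syzygy
of degree $d+2$. Hence
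\[
D(\alpha_j\wedge\bar\omega)=D\alpha_j\wedge\bar\omega=0 .
\]
By Lemma \ref{descent}, $\alpha_j\wedge\bar\omega=\bar\xi_j$ for some
$\xi_j\in\bigwedge^{t+1}R^r$. Applying $\delta$ gives
$\bar f_j\bar\omega=\delta\bar\xi_j$. Since $R\to S$ is injective, we obtain
\begin{equation}\label{lift}
f_j\omega=\delta\xi_j\qquad\text{in }\textstyle\bigwedge^tR^r .
\end{equation}
Next, $\sum_jc_j\bar f_j=0$, so $\sum_jc_j\alpha_j$ is a syzygy of degree $d+1$.
Therefore $\sum_jc_j\bar\xi_j=(\sum_jc_j\alpha_j)\wedge\bar\omega=0$, that is,
$\sum_jc_j\xi_j=\ell\eta$ for some $\eta\in\bigwedge^{t+1}T^r$. Now \eqref{lift}
gives $\ell v\omega=\ell\,\delta\eta$. Cancelling $\ell$, we get
$v\omega=\delta\eta$, and the coordinates of $\delta\eta$ lie in $IT$.
\end{proof}

\section{Gorenstein rings for which $0:\ell$ has at most two generators}
\label{sec:main}

From now on $A$ is Gorenstein of socle degree $e$, and hence so is $B$. Thus
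$\Soc(B)=B_e\cong K$, and the multiplication $B_i\times B_{e-i}\to B_e$ is a
perfect pairing. The orthogonal complement of $\ell B$ is $N$, so the induced
pairing
\begin{equation}\label{pair}
N_i\times\Bbar_{e-i}\longrightarrow B_e
\end{equation}
is perfect too. We first pass from general linear forms over $k$ to the generic
form $\ell$.

\begin{lem}\label{generic}
\textup{(1)} For a general linear form $\lambda\in R$, the minimal number of
generators of $0:_A\lambda$ is $r-1$.

\textup{(2)} If $N_d=0$ for all $d$ with $2d<e$, then $A$ has the WLP.
\end{lem}

\begin{proof}
Both parts rest on the fact that a matrix over $k[a,b]$ has the same rank over
$K$ as at a general point of $k^2$.

(1) The module $0:_A\lambda$ is dual to $A/\lambda A$, so its minimal number of
generators is $\dim_k\Soc(A/\lambda A)$. As in Lemma \ref{two}\,(1), this is one
less than the minimal number of generators of the image of $I$ in $R/(\lambda)$.
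The latter number equals
\[
\dim_kR/(\mf I+(\lambda))-\dim_kR/(I+(\lambda)),
\]
the difference of the coranks of multiplication by $\lambda$ on $R/\mf I$ and on
$R/I$. For general $\lambda$ it therefore agrees with the corresponding number
for $\ell$, which is $r$.

(2) The map $\ell:B_i\to B_{i+1}$ is injective for $2i<e$. For $2i\geq e$ it is
dual to the injective map $\ell:B_{e-i-1}\to B_{e-i}$, and so is surjective. A
general specialization of $a,b$ preserves all these ranks.
\end{proof}

\begin{thm}[Amasaki]\label{main}
Let $k$ be a field of characteristic zero and $A=k[x,y,z]/I$ an Artinian
Gorenstein graded ring. If $0:_A\lambda$ is generated by at most two elements for
a general linear form $\lambda$, then $A$ has the WLP.
\end{thm}

\begin{proof}
By Lemma \ref{generic}\,(1), $Z$ has rank at most two. Let $d$ be the least
degree with $N_d\neq0$, and take $0\neq v\in N_d$. In view of Lemma
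\ref{generic}\,(2), we suppose that $2d<e$ and derive a contradiction.

By \eqref{pair}, the top degree of $\Bbar$ is $e-d$. So a homogeneous basis of
$Z$ has a member $\tau$ of degree $e-d+2>d+2$, by Lemma \ref{two}\,(1). If $Z$
were zero in all degrees $\leq d+2$, then Proposition \ref{kill} with $\omega=1$
would give $v=0$. Hence $r=3$ and
\[
Z=S\sigma\oplus S\tau,\qquad \deg\sigma=m+2,\qquad m\leq d<e-d .
\]
Correspondingly, $\Soc(\Bbar)=K\bar u\oplus\Bbar_{e-d}$ for some $u\in B_m$, and
$\Bbar_{e-d}$ has dimension one.

\medskip\noindent\textit{Claim.}\quad $D\bar u=0$.

\medskip\noindent\textit{Proof of Claim.}\quad
The element $D\bar u$ lies in the socle and has degree $m+1$, so it belongs to
$\Bbar_{e-d}$. Multiplication by $v$ is injective on this one-dimensional space
by \eqref{pair}. It thus suffices to show that $v\,Du=0$ in $B$.

\case{(i)} Suppose that $v\notin\ell B$. Differentiating $\ell v=0$ gives
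\[
xv=-\ell\,\partial_av,\qquad yv=-\ell\,\partial_bv .
\]
So $\bar v$ is a nonzero socle element of $\Bbar$ of degree $d<e-d$, and we may
take $u=v$. The same equations show that $v^2$ is killed by $x$, $y$ and $\ell$.
Its degree is less than $e$, so $v^2=0$. Therefore $2v\,Dv=D(v^2)=0$.

\case{(ii)} Suppose that $v\in\ell B$. Then $v$ annihilates $N$ as well as
$\ell B$. Write $xu=\ell p$ and $yu=\ell q$ with $p,q\in B$. Applying
$\partial_b$ to the first equation and $\partial_a$ to the second, we find
\[
Du=y\,\partial_au-x\,\partial_bu\equiv xq-yp\pmod{\ell B}.
\]
Moreover $\ell(xq-yp)=xyu-yxu=0$. Hence $Du\in N+\ell B$, and $v\,Du=0$.
\hfill$\lozenge$

\medskip
By the Claim and Lemma \ref{two}\,(1), $D\sigma\in\nf Z$. Since
$\deg D\sigma=m+3\leq\deg\tau$, it follows that $D\sigma\in S\sigma$. The
coordinates of $\sigma$ have no common factor, so Lemma \ref{descent} allows us
to assume that $\sigma=\bar\omega$ with $\omega=(h_1,h_2,h_3)\in R^3$
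homogeneous. We have $\delta\omega=0$ because $R\to S$ is injective, and every
syzygy of degree at most $d+2$ is a multiple of $\sigma$. Proposition \ref{kill}
therefore yields
\[
h_1v=h_2v=h_3v=0 .
\]
But $e-d>m$, so $T_{e-d}\subset(h_1,h_2,h_3,\ell)$ by Lemma \ref{two}\,(2). Thus
$vB_{e-d}=0$, and $v=0$ by duality. This is the desired contradiction.
\end{proof}

\section{Complete intersections and ideals containing a quadric}
\label{sec:ci}

As Amasaki observed, his theorem contains \cite[Theorem 2.3]{HMNW} and
\cite[Corollary 3.2]{MZ}. The argument above thus gives proofs of these results
that use no vector bundles.

\begin{cor}
Let $A=k[x,y,z]/I$ be an Artinian Gorenstein graded ring over a field of
characteristic zero. If $I$ is a complete intersection, or if $I_2\neq0$, then
$A$ has the WLP.
\end{cor}

\begin{proof}
By Lemma \ref{generic}\,(1) and Theorem \ref{main}, it is enough to check that
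$r\leq3$. This is clear for a complete intersection. By the Hilbert--Burch
theorem \cite[Theorem 1.4.17]{BH}, $IS$ is generated by the maximal minors of an
$r\times(r-1)$ matrix with entries in $\nf$, so $IS\subset\nf^{r-1}$. If
$I_2\neq0$, then $IS$ contains a nonzero quadric, and again $r\leq3$.
\end{proof}

\begin{rem}
Apart from making $k$ infinite, the hypothesis on the characteristic enters
twice: in Lemma \ref{descent}, and in the division by two in Case (i). In
characteristic $p$ the lemma fails. For example, the syzygy $(a^p,b^p,1)$ of
$x^p,y^p,\bar z^p$ is killed by $D$, but is not a scalar multiple of the image of
a vector in $R^3$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{A} M. Amasaki, \textit{The weak Lefschetz property for Artinian graded
rings and basic sequences}, arXiv:1109.2365 (2011).

\bibitem{BMMNZ} M. Boij, J. Migliore, R. M. Mir\'o-Roig, U. Nagel and F. Zanello,
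\textit{On the weak Lefschetz property for artinian Gorenstein algebras of
codimension three}, J. Algebra \textbf{403} (2014), 48--68.

\bibitem{BFP} D. Bricalli, F. F. Favale and G. P. Pirola, \textit{A theorem of
Gordan and Noether via Gorenstein rings}, arXiv:2201.07550 (2022).

\bibitem{BH} W. Bruns and J. Herzog, \textit{Cohen--Macaulay Rings}, revised
edition, Cambridge University Press, 1998.

\bibitem{F} G. Fl{\o}ystad, \textit{A property deducible from the generic initial
ideal}, arXiv:alg-geom/9708020 (1997).

\bibitem{G} M. Green, \textit{Generic initial ideals}, in: Six Lectures on
Commutative Algebra, Progr. Math. \textbf{166}, Birkh\"auser, 1998, 119--186.

\bibitem{HMNW} T. Harima, J. Migliore, U. Nagel and J. Watanabe, \textit{The weak
and strong Lefschetz properties for Artinian $K$-algebras}, J. Algebra
\textbf{262} (2003), 99--126.

\bibitem{HU} C. Huneke and B. Ulrich, \textit{General hyperplane sections of
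algebraic varieties}, J. Algebraic Geom. \textbf{2} (1993), 487--505.

\bibitem{J} O. Javadekar, \textit{On the weak Lefschetz property of Artinian
Gorenstein algebras of codimension three in arbitrary characteristic},
arXiv:2608.27232 (2026).

\bibitem{MZ} J. Migliore and F. Zanello, \textit{The strength of the weak
Lefschetz property}, Illinois J. Math. \textbf{52} (2008), 1417--1433.

\bibitem{OSS} C. Okonek, M. Schneider and H. Spindler, \textit{Vector Bundles on
Complex Projective Spaces}, Progr. Math. \textbf{3}, Birkh\"auser, 1980.

\end{thebibliography}

\end{document}
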